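\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ent}{\mathbf H}
\DeclareMathOperator{\tr}{tr}

\title{Vertex numbers of skeleta of tori and the rank of cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least number of vertices of a simplicial complex with fundamental group $\Z^n$ and with $\pi_i=0$ for $1<i<k$. This number is $n^{1+o(1)}$ for $k=2$ and $n^{5/4+o(1)}$ for $k=3$. For every fixed $k$ the exponent lies between $k/3$ and $3k/8+o(k)$. The lower bounds come from an inequality for arbitrary complexes: with $v$ vertices and $e$ edges, the $k$-fold cup products of one-dimensional real classes span a space of dimension $O_k(\min\{v^3,e^2\})$. The exponent $2$ is the best one valid for all $k$. The main tool is a theorem of Sylvester--Gallai type that needs no density hypothesis.
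\end{abstract}

\maketitle

\section{Introduction}

How many vertices does a simplicial complex need in order to carry a given homotopy type? The torus $\T^n$ is a standard test case. K\"uhnel and Lassmann triangulated it with $2^{n+1}-1$ vertices~\cite{KL}. The classical lower bounds are quadratic in the length of a nonzero cup product~\cite{AM,GMP}. For real projective space there is a subexponential construction~\cite{AAK} and a recent superpolynomial lower bound; see the account in~\cite{GSY}.

Those results concern growing dimension. In a fixed dimension, a space is complicated because it has many cup products rather than long ones. Frick and Superdock~\cite{FS} studied the first case of this problem. They realized the fundamental group $\Z^n$ on $O(n)$ vertices, proved that $\Omega(n^{3/4})$ are needed, and conjectured a linear lower bound. See~\cite{BM,GMMP} for other groups and for small cases. We take up the problem in every dimension.

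For $k\ge2$, call a complex $X$ a \emph{$k$-model} of $\Z^n$ if $\pi_1(X)\cong\Z^n$ and $\pi_i(X)=0$ for $1<i<k$. The $k$-skeleton of any triangulation of $\T^n$ is an example. Let $v_k(n)$ be the least number of vertices of a simplicial $k$-model. Let $e_k(n)$ be the least number of edges of a $k$-model that is a $\Delta$-complex. These edges play the role of the generators in the presentations of~\cite{FS}. Put
\[
w_2=2,\qquad w_k=\min\Bigl\{k-1,\ \bigl\lfloor k/2+\sqrt{k\ln(2k)}\bigr\rfloor\Bigr\}\quad(k\ge3).
\]

\begin{theorem}\label{main}
Fix $k\ge2$ and let $n\to\infty$.
\begin{enumerate}[(a)]
\item $v_2(n)=n^{1+o(1)}$ and $v_3(n)=n^{5/4+o(1)}$.
\item $n^{k(k+1)/(3k+1)-o(1)}\le v_k(n)\le O(n^{(k+w_k)/4})$.
\item $n^{\lceil(k+1)/2\rceil-o(1)}\le e_k(n)\le O(n^{w_k})$.
\end{enumerate}
\end{theorem}

The exponents in (c) agree for $k\le4$, and both are $k/2+o(k)$ in general. For $k=2$, part (a) gives the exponent conjectured in~\cite{FS}, though it does not decide the factor $n^{o(1)}$. For larger $k$, counting $k$-faces gives only $v_k(n)=\Omega(n^{k/(k+1)})$, and we know of no earlier superlinear bound for any fixed $k$.

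The upper bounds are Proposition~\ref{edges} and Theorem~\ref{upper}. The lower bounds follow from a result about all complexes. Let $r_k(X)$ be the dimension of the subspace of $H^k(X;\R)$ spanned by products of $k$ classes of degree one, and let $b_1$ be the first Betti number of $X$.

\begin{theorem}\label{cup}
Fix $k\ge2$.
\begin{enumerate}[(a)]
\item If $X$ is a $\Delta$-complex with $e$ edges, then
\[
r_k(X)\le e^{2-2/(k+1)+o(1)}\qquad\text{and}\qquad r_k(X)\le e^{1+o(1)}\,b_1^{\lfloor(k-1)/2\rfloor}.
\]
\item If $X$ is a simplicial complex with $v$ vertices, then
\[
r_k(X)\le v^{3-2/(k+1)+o(1)}\qquad\text{and}\qquad r_3(X)\le v^{12/5+o(1)}.
\]
\end{enumerate}
\end{theorem}

The $k$th Betti number can have order $v^{k+1}$, so the point is that these exponents stay bounded as $k$ grows. By Theorem~\ref{main}, no exponent below $2$ in the first bound of (a), and none below $8/3$ in (b), works for all $k$. As another application, a product of $k$ orientable surfaces of genus $g$ has $r_k\ge(2g)^k$, so triangulating it takes $\Omega(g^{k/3})$ vertices.

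For the upper bounds, we fill $k$-dimensional cubes with simplices whose edges change only about half of the coordinates. We then identify vertices according to a random linear hash. This step is in the spirit of the identifications in~\cite{FS}.

For the lower bounds, we regard the edges of $X$ as vectors in $H_1(X;\R)$, as in~\cite{FS}. The fractional Sylvester--Gallai theorems~\cite{BDWY,DSW} used there lose their force when linear relations are sparse. We replace them by Theorem~\ref{structure}, which applies to any polynomially large system of short relations. It says that all cancellation takes place in subspaces of subpolynomial dimension, each shared by two terms. This lets us define weighted medians of the vertices of a simplex and deform $X$ onto them inside a torus. An entropy count finishes the proof.

The argument uses real coefficients in an essential way, so it does not address the question in~\cite{FS} about finite abelian groups. It also leaves the following open.

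\begin{question}
Is there a constant $\alpha\in[1/3,3/8]$ such that the exponent of $v_k(n)$ is $\alpha k+o(k)$? If so, what is it?
\end{question}

Complexes are finite and connected, except for universal covers. We write $[q]=\{1,\dots,q\}$. Implied constants may depend on $k$.

\section{Upper bound}

Fix $k\ge2$ and write $w=w_k$, so that $w\le k$. We first construct $k$-models with few edges, and then reduce the number of vertices. For a cube $C$, let $R(C)$ be the simplicial complex whose faces are the sets of corners of $C$ that pairwise differ in at most $w$ coordinates. The next argument follows Bendersky and Grbi\'c~\cite{BG}.

\begin{lemma}\label{cube}
If $d=\dim C\le k$, then $R(C)$ is $(k-1)$-connected.
\end{lemma}

\begin{proof}
If $d\le w$, then $R(C)$ is a simplex. If $d=k\ge3$ and $w=k-1$, it is the boundary of a cross-polytope, a sphere of dimension $2^{k-1}-1\ge k$.

In the remaining case $w=\lfloor k/2+\sqrt{k\ln(2k)}\rfloor$. By Hoeffding's inequality, a random corner differs from a given one in more than $w$ coordinates with probability at most $(2k)^{-2}$. So any $2k$ vertices of $R(C)$ lie in the closed star of one vertex. A flag complex with this property is $(k-1)$-connected, by a theorem of Chudnovsky~\cite{Ch} (see also~\cite{BG}).
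\end{proof}

We use two fiber theorems. A map induces isomorphisms on $\pi_i$ for all $i<k$ in each of the following cases:
\begin{enumerate}
\item[(F1)] It is an order-preserving map of posets, and the preimage of each principal lower ideal is $(k-1)$-connected~\cite{Bj}.
\item[(F2)] It is a surjection of compact polyhedra, and the preimage of each point is a $(k-1)$-connected polyhedron~\cite{Sm}.
\end{enumerate}

\begin{proposition}\label{edges}
We have $e_k(n)=O(n^w)$.
\end{proposition}

\begin{proof}
Take the union of the complexes $R(C)$ over all unit lattice cubes $C\subseteq\R^n$ of dimension at most $k$. Send each face to the smallest cube containing it. By Lemma~\ref{cube} and (F1), the union is $(k-1)$-connected, since the cubical $k$-skeleton of $\R^n$ is. The group $\Z^n$ acts freely and preserves the lexicographic order of the vertices. So the quotient is a $\Delta$-complex and a $k$-model. Its edges correspond, up to sign, to nonzero vectors in $\{0,\pm1\}^n$ with at most $w$ nonzero entries.
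\end{proof}

To obtain a simplicial model, we let up to $k$ labeled points move on a graph with $O(\sqrt n)$ vertices.

\begin{definition}
Let $\ell=O(n^{1/4})$ be a prime with $\ell^4\ge n$.
\begin{itemize}
\item The graph $G$ has three vertex classes $\{o\},A_1,A_2$, where $A_1$ and $A_2$ are copies of $\F_\ell^2$. It consists of a spanning star with center $o$ and any $n$ \emph{special} edges between $A_1$ and $A_2$.
\item The poset $\cP$ consists of all sets $p$ of at most $k$ pairwise disjoint nonempty subsets of $[2k]$. We put $p\le p'$ if the members of $p$ lie in distinct members of $p'$. This gives an injection $p\to p'$, and hence an embedding $G^p\to G^{p'}$ in which the new entries equal $o$.
\item The complex $Y_p\subseteq G^p$ is the union of the cubes in which no special edge occurs twice as a factor.
\item The simplicial complex $W_n$ has vertices $(p,x)$, where $p\in\cP$ and $x$ is a vertex of $Y_p$. A set $\{(p_i,x_i)\}$ is a face if the $p_i$ form a chain, with largest element $p$ say, and the images of the $x_i$ form a face of $R(C)$ for some cube $C$ of $Y_p$.
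\end{itemize}
\end{definition}

\begin{lemma}\label{model}
The complex $W_n$ is a $k$-model of $\Z^n$.
\end{lemma}

\begin{proof}
Consider the pairs $(p,C)$ with $C$ a cube of $Y_p$. Put $(p',C')\le(p,C)$ if $p'\le p$ and the image of $C'$ lies in $C$. This poset has the homotopy type of the homotopy colimit $Y$ of the spaces $Y_p$~\cite{Th}.

Send a face of $W_n$ to its largest index $p$ and the smallest cube containing its image in $Y_p$. The faces sent below $(p,C)$ form a subcomplex. Pushing every vertex forward to $Y_p$ retracts this subcomplex onto $R(C)$. The union of a face with its image is a face, so the retraction is homotopic to the identity. By Lemma~\ref{cube} and (F1), $W_n$ and $Y$ have the same $\pi_i$ for $i<k$.

Map $G$ to $\T^n$ by collapsing the star and wrapping the $i$th special edge around the $i$th coordinate circle. Adding the images of the entries gives compatible maps on the $Y_p$, and so a map from $Y$ to the cubical $k$-skeleton of $\T^n$. That skeleton is a $k$-model, so it suffices to check (F2).

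Let $y$ be a point whose set of nonzero coordinates is $I$, with $|I|\le k$. Its preimage in $Y_p$ has one component for each injection $I\to p$, and each component is a product of stars. So its preimage in $Y$ is homotopy equivalent to the poset of pairs $(p,\,I\hookrightarrow p)$. Discarding the members of $p$ outside the image of $I$ deforms this poset onto the poset of $I$-tuples of disjoint nonempty subsets of $[2k]$. The latter is a point if $I=\emptyset$. Otherwise it is the face poset of the $|I|$-fold deleted product of a $(2k-1)$-simplex, which is $(2k-1-|I|)$-connected~\cite{BSS}.
\end{proof}

A proper vertex coloring is \emph{harmonious} if each pair of colors appears on at most one edge.

\begin{lemma}\label{fold}
If a simplicial complex $X$ has a harmonious coloring with $r$ colors, then $X$ is homotopy equivalent to a simplicial complex with at most $r+1$ vertices.
\end{lemma}

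\begin{proof}
The color sets of the faces form a simplicial complex $X'$. Distinct faces of positive dimension have distinct color sets, so the map $X\to X'$ identifies only vertices. Let $Z$ be a spanning tree of $X$, with image $Z'$. Then
\[
X\simeq X/Z\cong X'/Z'\simeq X'\cup\operatorname{cone}(Z').\qedhere
\]
\end{proof}

\begin{lemma}\label{color}
For large $n$, the complex $W_n$ has a harmonious coloring with $O(\ell^{k+w})$ colors.
\end{lemma}

\begin{proof}
The \emph{type} of $(p,x)$ records $p$ and the class of each entry of $x$. There are $O(1)$ types. The vertices of a type $\theta$ form a vector space $\F_\ell^{2d}$, where $d\le k$ counts the entries other than $o$. Choose independent uniformly random linear maps $h_\theta$ from these spaces to $\F_\ell^{k+w}$, and color $(p,x)$ by $(\theta,h_\theta(x))$.

No edge of $G$ lies within a class. So when two adjacent vertices of $W_n$ are viewed in the larger product, their entries agree exactly where their classes agree. In particular they have different types $\theta,\theta'$, and the coloring is proper.

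Let $d,d'$ belong to these types, and let $s$ count the positions where both have class $A_1$ or both have class $A_2$. Then $d-s\le w$ and $d'-s\le w$. All edges between the two types lie in the space of pairs $(x,x')$ that agree in those $s$ positions. This space has dimension $2(d+d'-s)\le2(k+w)$. Its subspaces $\{x=0\}$ and $\{x'=0\}$ have dimension at most $2w\le k+w$.

A line in one of these two subspaces is killed by $(h_\theta,h_{\theta'})$ with probability $\ell^{-(k+w)}$. Any other line is killed with probability $\ell^{-2(k+w)}$. Hence $(h_\theta,h_{\theta'})$ is injective on the space with probability $1-O(1/\ell)$. A union bound over pairs of types completes the proof.
\end{proof}

Lemmas~\ref{model}, \ref{fold} and~\ref{color} together give the upper bound.

\begin{theorem}\label{upper}
We have $v_k(n)=O(n^{(k+w_k)/4})$. In particular, $v_3(n)=O(n^{5/4})$.
\end{theorem}

\section{Lower bound}

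In this section the objects depend on a parameter $N$, which runs through an infinite set of integers. A quantity is \emph{small} if it is at most $N^{o(1)}$, uniformly in all other variables. Throughout, $V$ is a real vector space of arbitrary finite dimension. We begin with the structure theorem for linear relations, and return to complexes after proving it.

\begin{theorem}\label{structure}
Fix $q\ge2$, and let $T$ be a set with $|T|\le N^{O(1)}$. For $i\in[q]$ and $\tau\in T$, let $F_i(\tau)\subseteq V$ be a subspace of small dimension and let $f_i(\tau)\in F_i(\tau)$. Suppose that
\[
f_1(\tau)+\dots+f_q(\tau)=0\qquad\text{for all }\tau\in T.
\]
Then there are subspaces $U_{ij}(\tau)=U_{ji}(\tau)$ of small dimension, for $i\ne j$, such that
\begin{equation}\label{shared}
f_i(\tau)\in\sum_{j\ne i}U_{ij}(\tau),
\end{equation}
and such that $U_{ij}$ takes a small number of values on each fiber of the map $F_i$.
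\end{theorem}

Two examples are worth keeping in mind. If $V$ has small dimension, we may take $U_{ij}=V$. For the relations $(x_a-x_b)+(x_b-x_c)+(x_c-x_a)=0$ among differences of basis vectors, we may take the lines spanned by $x_a,x_b,x_c$.

The proof has three ingredients. First we pass to a subset of $T$ on which random walks mix quickly, using the link between small-set expansion and large eigenvalues familiar from~\cite{ABS}. Next we show that few relations remain once those involving fewer terms are removed. This step is modeled on the cluster expansions of many-body spectral theory~\cite[\S XIII.5]{RS}. It needs certain projections to have flat diagonals, which we arrange by reweighting the relations. For a single projection such a reweighting appears in~\cite{CL}.

Replacing $N$ by a power, assume $|T|\le N$. Fix $\varepsilon\in(0,1)$ and put $L=\log^2N$, with logarithms to base $2$. For $S\subseteq T$ and $\emptyset\ne I\subseteq[q]$, the \emph{$I$-blocks of $S$} are the classes of the equivalence relation on $S$ generated by the conditions $F_i(\tau)=F_i(\tau')$, $i\in I$. Let $M_I(S)$ be the size of the largest one. Choose a nonempty $T_0\subseteq T$ that maximizes $|T_0|\prod_IM_I(T_0)^{-\varepsilon}$. Then
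\begin{equation}\label{extremal}
|T_0|\ge N^{-2^q\varepsilon}|T|,\qquad
\frac{|S|}{|T_0|}\le\Bigl(\frac{M_J(S)}{M_J(T_0)}\Bigr)^{\varepsilon}\quad\text{for all $J$ and all }\emptyset\ne S\subseteq T_0.
\end{equation}
From now on, blocks are blocks of $T_0$ unless stated otherwise.

Given $T_1\subseteq T_0$, let $P_I$ be the $T_1\times T_1$ matrix whose $(\tau,\tau')$ entry is $1/|B|$ if $\tau,\tau'$ lie in the same $I$-block $B$, and is $0$ otherwise. Unmarked norms are Euclidean norms and their operator norms. We write $1_S$ for multiplication by the indicator function of $S$.

\begin{lemma}\label{mixing}
There is $T_1\subseteq T_0$ with $|T_1|=(1-o(1))|T_0|$ and the following property. For every $\gamma>0$ there is an integer $t$ such that, for large $N$, each product $W=P_IP_{I'}$ satisfies
\[
(WW^*)^t(\tau,\tau)\le N^\gamma P_{I\cup I'}(\tau,\tau)\qquad(\tau\in T_1).
\]
\end{lemma}

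\begin{proof}
For a nonempty $J\subseteq[q]$ and an integer $0\le s\le\log N$, put $m=2^{-s}M_J(T_0)$ and $\theta=2^{-\varepsilon s}L$. Call a nonempty $S\subseteq T_0$ \emph{thick} if $|S|\le m$ and $S$ contains at least a fraction $\theta$ of every $\{j\}$-block that it meets, for all $j\in J$.

Take a maximal family of thick sets, no two of which meet a common $\{j\}$-block with $j\in J$. The $J$-blocks of their union have size at most $m$. By~\eqref{extremal}, the union has at most $2^{-\varepsilon s}|T_0|$ elements. Delete all $\{j\}$-blocks, $j\in J$, that meet it. This removes at most $q|T_0|/L$ elements and leaves no thick set. Do this for all $J$ and $s$, and let $T_1$ be what remains.

Now let $J=I\cup I'$, and let $S\subseteq T_1$ have size at most $m$. No subset of $S$ is thick. So we can exhaust $S$ by repeatedly removing its intersection with a $\{j\}$-block in which it has density less than $\theta$. This gives a partition $S=\bigsqcup_{j\in J}S_j$ in which $S_j$ has density at most $\theta$ in every $\{j\}$-block. If $j\in I$, the same holds in every $I$-block, so $\|P_I1_{S_j}\|\le\sqrt\theta$. If $j\in I'$, then likewise $\|1_{S_j}P_{I'}\|\le\sqrt\theta$. Hence $\|P_I1_SP_{I'}\|\le q\sqrt\theta$.

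We may assume $\gamma\le1$. Take $s=\lfloor\frac\gamma2\log N\rfloor$, so that $q\sqrt\theta\le N^{-\varepsilon\gamma/5}$ for large $N$. Given $g\ge0$ with $\|g\|_1\le1$, let $S$ be the set where $P_{I'}g>1/m$. Then $|S|\le m$, and splitting $P_{I'}g$ along $S$ gives
\[
\|Wg\|\le N^{-\varepsilon\gamma/5}\|g\|+m^{-1/2}.
\]
The same holds for $W^*$, and both matrices preserve our assumptions on $g$. Apply $W^*$ and $W$ alternately to the indicator of $\tau$, for $t\ge3/(\varepsilon\gamma)$ steps in all. The result has norm at most $3m^{-1/2}$. Thus $(WW^*)^t(\tau,\tau)\le9/m\le9N^{\gamma/2}/M_J(T_0)$, which suffices.
\end{proof}

We fix this set $T_1$.

\begin{definition}
A $T_1\times T_1$ matrix $A$ with $\|A\|=O(1)$ is \emph{$I$-spread} if for every $\gamma>0$ there is $c>0$ such that, for large $N$,
\[
A=A'+A'',\qquad |A'|\le N^\gamma P_I\ \text{ entrywise},\qquad\|A''\|\le N^{-c}.
\]
\end{definition}

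A fixed linear combination of $I$-spread matrices is $I$-spread.

\begin{lemma}\label{spread}
Let $A$ be block diagonal with respect to the $J$-blocks, with $\|A\|=O(1)$.
\begin{enumerate}[(a)]
\item Suppose the $(\tau,\tau)$ entries of $(AA^*)^t$ and $(A^*A)^t$ are at most $N^\gamma P_J(\tau,\tau)$ for all $\tau$. Then $A=A'+A''$ with $|A'|\le O(N^{3\gamma})P_J$ and $\|A''\|\le N^{-\gamma/t}$.
\item Suppose $A$ is $J$-spread. For every $\gamma>0$ there is $c>0$ such that, for large $N$ and on each $J$-block, $A$ has norm at most $N^{-c}$ on a subspace of codimension at most $N^\gamma$.
\end{enumerate}
Moreover, the product of an $I$-spread matrix and an $I'$-spread matrix is $(I\cup I')$-spread.
\end{lemma}

\begin{proof}
For (a), take the singular value decomposition on each block. Let $A'=\sum s_ix_iy_i^*$ consist of the terms with $s_i>N^{-\gamma/t}$. Both $\sum x_i(\tau)^2$ and $\sum y_i(\tau)^2$ are at most $N^{3\gamma}P_J(\tau,\tau)$. Now apply Cauchy--Schwarz.

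For (b), write $A=A'+A''$ with $|A'|\le N^{\gamma/4}P_J$ and $\|A''\|\le N^{-2c}$, where $0<c\le\gamma/8$. On each block $A'$ has Hilbert--Schmidt norm at most $N^{\gamma/4}$. So at most $N^\gamma$ of its singular values there exceed $N^{-2c}$, and (b) follows.

For the last claim, let $A_1$ be $I$-spread and $A_2$ be $I'$-spread. Given $\gamma$, take $t$ from Lemma~\ref{mixing}, and decompose both matrices with $\gamma/(4t)$ in place of $\gamma$. Then $|A_1'A_2'|\le N^{\gamma/(2t)}P_IP_{I'}$. So (a) applies to $A_1'A_2'$, with $J=I\cup I'$ and with $2\gamma$ in place of $\gamma$. The difference $A_1A_2-A_1'A_2'$ has norm $O(N^{-c})$ for some $c>0$.
\end{proof}

We now bring in the vectors. Fix $S\subseteq T_1$ and weights $\omega\colon T_1\to(0,1]$. Let $\cL_i\subseteq\R^{T_1}$ be the space of functions
\[
\tau\longmapsto1_S(\tau)\,\omega(\tau)\,\xi_\tau(f_i(\tau)),
\]
where $\xi_\tau\in V^*$ depends only on $F_i(\tau)$. It is the direct sum, over the $\{i\}$-blocks, of spaces of small dimension. For $I\subseteq[q]$ put
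\[
\cL_I=\sum_{i\in I}\cL_i,\qquad
\cR_I=\Bigl\{(h_i)\in\bigoplus_{i\in I}\cL_i:\ \sum h_i=0\Bigr\},
\]
and let $Q_I$ be the orthogonal projection onto $\cL_I$. For $I\ne\emptyset$, let $\Pi_I$ be the product of the matrices $1-Q_{I\setminus i}$, as $i$ runs through $I$ first in increasing and then in decreasing order. Define
\[
D_I=\Pi_IQ_I.
\]
Each factor of $\Pi_I$ commutes with $Q_I$ and is the identity on $\cL_I^\perp$. So $D_I$ is a positive semidefinite contraction, and
\begin{equation}\label{QD}
Q_I=D_I+1-\Pi_I.
\end{equation}
All these objects split over the $J$-blocks whenever $I\subseteq J$. We write $\tr_B$ for the trace on a block $B$.

\begin{lemma}\label{compact}
Let $|J|\ge2$, and suppose $D_I$ is $I$-spread for all $\emptyset\ne I\subsetneq J$. For every $\gamma>0$ there is $t$ such that, for large $N$, the following hold on each $J$-block $B$:
\[
\tr_BD_J^t\le N^\gamma,\qquad\dim\Bigl(\cR_J\Big/\sum_{j\in J}\cR_{J\setminus j}\Bigr)\le N^\gamma.
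\]
\end{lemma}

\begin{proof}
Consider the unital algebra generated by the $D_I$ with $I\subsetneq J$, with coefficients independent of $N$. Let $\cI_j$ be the two-sided ideal generated by those $D_I$ with $j\in I$. We claim that $Q_I$ lies in the algebra for all $I\subsetneq J$, and that
\begin{equation}\label{ideal}
Q_I\equiv Q_{I\setminus j}\pmod{\cI_j}.
\end{equation}
This follows from~\eqref{QD} by induction on $|I|$. Indeed, let $j\in I$. Modulo $\cI_j$, the term $D_I$ vanishes, and each factor $1-Q_{I\setminus i}$ of $\Pi_I$ becomes $1-Q_{I\setminus\{i,j\}}$. The product of these projections is $1-Q_{I\setminus j}$.

Let $C=\bigoplus_{j\in J}\cL_{J\setminus j}$, an orthogonal external sum, and let $\partial\colon C\to\cL_J$ add the entries. It is onto, since $|J|\ge2$. Let $Z\subseteq\ker\partial$ be spanned by the vectors with an entry $u\in\cL_{J\setminus\{i,j\}}$ in position $i$, the entry $-u$ in position $j$, and zeros elsewhere. For $j\in J$ define $E_j\colon C\to C$ by
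\[
(E_jx)_i=(Q_{J\setminus i}-Q_{J\setminus\{i,j\}})x_i\quad(i\ne j),\qquad
(E_jx)_j=-Q_{J\setminus j}\sum_{i\ne j}(E_jx)_i.
\]
For $i\ne j$, the $i$th entry of $x-E_jx$ lies in $\cL_{J\setminus\{i,j\}}$. Modulo $Z$ we may move all these entries to position $j$, where the total becomes $Q_{J\setminus j}\partial x$. Therefore
\[
\operatorname{dist}(x-E_jx,Z)\le\|\partial x\|,\qquad\partial E_jx=(1-Q_{J\setminus j})\partial x.
\]
Let $E$ be the product of the $E_j$, in the order used for $\Pi_J$. Iterating gives
\begin{equation}\label{homotopy}
\operatorname{dist}(x-Ex,Z)\le2q\|\partial x\|,\qquad\partial Ex=D_J\partial x.
\end{equation}

By~\eqref{ideal}, $E_j$ is a $J\times J$ array with entries in $\cI_j$. So each entry of $E$ is a fixed linear combination of products of matrices $D_I$ whose index sets have union $J$. By Lemma~\ref{spread}, these entries are $J$-spread.

Now restrict everything to a $J$-block. By Lemma~\ref{spread}(b), there is a subspace $C'\subseteq C\cap Z^\perp$ of codimension at most $d=q^2N^{\gamma/2}$ on which $\|Ex\|\le qN^{-c}\|x\|$. For $x\in C'$ and large $N$, \eqref{homotopy} gives
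\[
\|x\|\le4q\|\partial x\|,\qquad\|D_J\partial x\|=O(N^{-c})\|\partial x\|.
\]
The space $\partial C'$ has codimension at most $d$ in $\cL_J$, and $D_J$ vanishes on $\cL_J^\perp$. So all but $d$ eigenvalues of $D_J$ are $O(N^{-c})$. This proves the trace bound for any $t>1/c$.

Also $\partial$ is injective on $C'$, so $\dim(\ker\partial/Z)\le d$. Given $x\in\ker\partial$, write $x_j=\sum_{i\ne j}h_{ji}$ with $h_{ji}\in\cL_i$, and form $(\sum_{j\ne i}h_{ji})_{i\in J}\in\cR_J$. This is well defined modulo $\sum_j\cR_{J\setminus j}$, and it vanishes in that quotient when $x\in Z$. Every $(h_i)\in\cR_J$ arises, by putting each $h_i$ in some position $j\ne i$. So $\ker\partial/Z$ maps onto the quotient in the statement.
\end{proof}

To pass from the trace bound to spreadness of $D_J$, we must distribute the trace evenly along the diagonal. We now write $D_J(S)$ to show the dependence on $S$.

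\begin{lemma}\label{weights}
There are weights $\omega$ and sets $T_1=S_0\supseteq S_1\supseteq\dots\supseteq S_q$, with $|S_q|=(1-o(1))|T_0|$, such that
\[
D_J(S_{m'})^t(\tau,\tau)\le\frac{2L}{|B|}\bigl(1+\tr_BD_J(S_{m-1})^t\bigr)
\]
whenever $1\le|J|=m\le m'\le q$, $1\le t\le\log N$, and $\tau\in T_1$ lies in the $J$-block $B$.
\end{lemma}

\begin{proof}
In this proof $N$ is fixed. Let $0<\eta<1$ and put $\eta_m=\eta^{q+1-m}$. For functions $\omega_m\colon T_1\to[\eta_m,1]$, $m\in[q]$, set $\omega=\min_m\omega_m$ and $\chi_m=\min_{i<m}\omega_i$, with $\chi_1=1$. Using the matrices $D_J=D_J(T_1)$ for these weights, define
\[
\beta_m(\tau)=\sum_{|J|=m}\ \sum_{1\le t\le\log N}\frac{|B|\,D_J^t(\tau,\tau)}{1+\sum_{\tau'\in B\cap T_1}\chi_m(\tau')D_J^t(\tau',\tau')},
\]
where $B$ is the $J$-block of $\tau$. These numbers depend continuously on $(\omega_m)$. Replace each $\omega_m(\tau)$ by the point of $[\eta_m,1]$ nearest to $\omega_m(\tau)+L-\beta_m(\tau)$. By Brouwer's theorem this map has a fixed point. There we have
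\begin{equation}\label{fixed}
\omega_m(\tau)>\eta_m\ \Rightarrow\ \beta_m(\tau)\le L,\qquad
\omega_m(\tau)<1\ \Rightarrow\ \beta_m(\tau)\ge L.
\end{equation}
If $\omega(\tau)<1$, the least $m$ with $\omega_m(\tau)<1$ satisfies $\chi_m(\tau)\beta_m(\tau)\ge L$. On the other hand, $\sum_{m,\tau}\chi_m(\tau)\beta_m(\tau)\le2^q|T_0|\log N$. So $\omega=1$ outside a set of at most $2^q|T_0|/\log N$ elements.

Let $\eta\to0$ along a sequence on which the set $\{\omega=1\}$ is constant, all ratios $\omega(\tau)/\eta_m$ converge in $[0,\infty]$, and the projections $Q_I(S)$ converge for all $I$ and $S$. Denote the limits by bars. Put
\[
S_m=\{\tau\in T_1:\ \omega(\tau)/\eta_m\to\infty\}\qquad(m\in[q]).
\]
These sets are nested and contain $\{\omega=1\}$.

We claim that for $S=S_m$ the projection $\bar Q_I(T_1)$ commutes with $1_S$, and that $\bar Q_I(S)=1_S\bar Q_I(T_1)$. Let $\cL$ be the space $\cL_I$ for the set $T_1$ and constant weight $1$. Fix a linear right inverse $\rho$ of the restriction $\cL\to1_S\cL$. Every weight outside $S$ is negligible compared with every weight in $S$. Hence $\|\omega\rho(g)-\omega g\|=o(\|\omega g\|)$ as $\eta\to0$, uniformly for $g\in1_S\cL$. So the limit of the spaces $\omega1_S\cL$ is contained in the limit of the spaces $\omega\cL$. Also $1_S$ maps the second limit into the first, which proves the claim. Since $D_J$ is a polynomial in the $Q_I$ without constant term, we get $\bar D_J(S)^t=1_S\bar D_J(T_1)^t$.

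Finally, let $\tau\in S_{m'}\subseteq S_m$. For small $\eta$ we have $\beta_m(\tau)\le L$, by~\eqref{fixed}. If $\tau'\in T_1\setminus S_{m-1}$, then $\omega(\tau')=o(\eta_m)$, so eventually $\chi_m(\tau')=\omega(\tau')$, which tends to $0$. Passing to the limit in one term of $\beta_m(\tau)$ gives
\[
|B|\,\bar D_J(S_{m'})^t(\tau,\tau)\le L\bigl(1+\tr_B\bar D_J(S_{m-1})^t\bigr).
\]
For $\tau\notin S_{m'}$ the left side is zero. So the weights belonging to a sufficiently small $\eta$ in our sequence satisfy the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Take the weights and sets of Lemma~\ref{weights}. We show by induction on $m=|J|$ that $D_J(S_{m'})$ is $J$-spread for all $m'\ge m$. Given $\gamma>0$, there is $t$ with $\tr_BD_J(S_{m-1})^t\le N^\gamma$ on all $J$-blocks, for large $N$. For $m=1$ this holds because $D_{\{i\}}=Q_{\{i\}}$ has small rank on each block. For $m\ge2$ it is Lemma~\ref{compact}, applied on $S_{m-1}$. Since $0\preceq D_J^{2t}\preceq D_J^t$, Lemmas~\ref{weights} and~\ref{spread}(a) complete the step.

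Now take $S=S_q$. For each $J$ with $|J|\ge2$ and each $J$-block $B$, choose elements $h^{J,B,r}\in\cR_J$ supported on $B$ that form a basis of $\cR_J/\sum_j\cR_{J\setminus j}$ on $B$. By Lemma~\ref{compact}, the index $r$ takes a small number of values. Since $\cR_{\{i\}}=0$, all these elements together span $\cR_{[q]}$. By hypothesis $(1_S\omega f_i)_{i\in[q]}$ lies in $\cR_{[q]}\otimes V$. So it equals $\sum h^{J,B,r}\otimes a^{J,B,r}$ for some vectors $a^{J,B,r}\in V$. For $\tau\in S$ put
\[
U_{ij}(\tau)=\operatorname{span}\{a^{J,B,r}:\ i,j\in J,\ \tau\in B\}.
\]
These spaces have small dimension, satisfy~\eqref{shared}, and are constant on the fibers of $F_i$ in $S$.

Call a subset of $T$ \emph{$R$-good} if it admits spaces $U_{ij}=U_{ji}$ of dimension at most $R$ with the last two properties. We have found an $N^{o(1)}$-good subset of size at least $\frac12N^{-2^q\varepsilon}|T|$. The same argument applies to any sequence of nonempty subsets of $T$.

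Let $R$ be the least positive integer such that every nonempty $T'\subseteq T$ has an $R$-good subset of size at least $|T'|/R$. It exists because singletons are $q$-good. Suppose $R>N^\delta$ infinitely often, for some $\delta>0$. Applying the above with $2^q\varepsilon<\delta$ to the sets $T'$ for which $R-1$ fails gives a contradiction. So $R$ is small. Removing good subsets greedily partitions $T$ into $O(R\log N)$ of them, and this proves the theorem.
\end{proof}

We return to complexes. Let $X$ be a $\Delta$-complex with at most $N^2$ edges. Put $V=H_1(X;\R)$, and let $\Lambda\subseteq V$ be the image of $H_1(X;\Z)$. Closing up edges through a spanning tree gives a $1$-cocycle $\phi$ with values in $\Lambda$.

For $j\le k$, let $\Sigma_j$ be the set of tuples $\sigma=(\sigma_{ab})_{0\le a<b\le j}$ that occur as the edges of a $j$-simplex. Thus $|\Sigma_j|\le N^{O(1)}$. Define functions $p_a\colon\Sigma_j\to V$ by $p_0=0$ and $p_a(\sigma)=\phi(\sigma_{0a})$. Then $p_b(\sigma)-p_a(\sigma)=\phi(\sigma_{ab})$ for $a<b$. The affine simplices with vertices $p_a(\sigma)$ glue to a map $X^{(k)}\to V/\Lambda$, the restriction of a map $X\to V/\Lambda$ that is an isomorphism on $H^1(\,\cdot\,;\R)$. Hence
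\begin{equation}\label{rank}
r_k(X)=\dim\operatorname{im}\Bigl(H_k(X^{(k)};\R)\to H_k(V/\Lambda;\R)={\textstyle\bigwedge^k}V\Bigr).
\end{equation}

\begin{definition}
Let $\Gamma$ be a nonempty set of pairs from $\{0,\dots,j\}$, viewed as a graph. A \emph{$\Gamma$-local family} assigns to each $\sigma\in\Sigma_j$ a subspace $U(\sigma)\subseteq V$ of small dimension, subject to one condition: for each $ab\in\Gamma$, the map $U$ takes a small number of values once the edge $\sigma_{ab}$ is fixed. Let $\cF_\Gamma$ be the vector space of sequences, indexed by $N$, of functions $\Sigma_j\to V$ that take values in some $\Gamma$-local family.
\end{definition}

Note that $p_b-p_a\in\cF_{\{ab\}}$, and that $\cF_{\Gamma'}\subseteq\cF_\Gamma$ when $\Gamma'\supseteq\Gamma$. Theorem~\ref{structure} implies that these spaces behave like coordinate subspaces.

\begin{lemma}\label{direct}
There are independent subspaces $\cG_\Gamma$ such that $\cF_\Gamma=\bigoplus_{\Gamma'\supseteq\Gamma}\cG_{\Gamma'}$ for all $\Gamma$.
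\end{lemma}

\begin{proof}
Let $\cG_\Gamma$ be a complement of $\sum_{\Gamma'\supsetneq\Gamma}\cF_{\Gamma'}$ in $\cF_\Gamma$. By downward induction, $\cF_\Gamma=\sum_{\Gamma'\supseteq\Gamma}\cG_{\Gamma'}$. Suppose $g_1+\dots+g_q=0$ with nonzero $g_i\in\cG_{\Gamma_i}$, where the $\Gamma_i$ are distinct and $\Gamma_1$ is minimal among them. Apply Theorem~\ref{structure}, taking for $F_i$ a $\Gamma_i$-local family that contains $g_i$. The resulting family $U_{1i}$ is $(\Gamma_1\cup\Gamma_i)$-local. Thus $g_1\in\sum_{i>1}\cF_{\Gamma_1\cup\Gamma_i}$. Each $\Gamma_1\cup\Gamma_i$ strictly contains $\Gamma_1$, so $g_1=0$, a contradiction.
\end{proof}

We write $g^\Gamma$ for the component of $g$ in $\cG_\Gamma$. These components let us define medians.

\begin{definition}
View a point $\lambda$ of the standard simplex $\Delta^j$ as a probability distribution on $\{0,\dots,j\}$. A tree, possibly a single vertex, is \emph{$\lambda$-heavy} if its vertices lie in the support of $\lambda$ and have total weight greater than $1/2$. A graph $\Gamma$ is \emph{$\lambda$-balanced} if it shares an edge with every $\lambda$-heavy tree. The set of \emph{$\lambda$-medians} is
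\[
K_\lambda=\bigcap_{Y\ \lambda\text{-heavy}}\Bigl(p_y+\sum_{ab\in Y}\cF_{\{ab\}}\Bigr),
\]
where $y$ is any vertex of $Y$. The choice of $y$ does not affect the coset.
\end{definition}

\begin{lemma}\label{median}
The set $K_\lambda$ is nonempty. The difference of any two of its elements lies in the sum of the spaces $\cF_\Gamma$ with $\Gamma$ $\lambda$-balanced.
\end{lemma}

\begin{proof}
By Lemma~\ref{direct}, an element $g\in\bigoplus\cG_\Gamma$ lies in the coset belonging to $Y$ exactly when $g^\Gamma=p_y^\Gamma$ for every $\Gamma$ with no edge in $Y$. For such $\Gamma$, the component $p_y^\Gamma$ is the same for all vertices $y$ of $Y$. Any two heavy trees share a vertex, so these conditions are consistent. They determine $g^\Gamma$ unless $\Gamma$ is balanced.
\end{proof}

Call $(\lambda,U_1,\dots,U_k)$ a \emph{balanced system} if $\lambda\in\Delta^k$ and each $U_i$ is a $\Gamma_i$-local family on $\Sigma_k$, for some $\lambda$-balanced graph $\Gamma_i$.

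\begin{lemma}\label{deform}
There are finitely many balanced systems, their number independent of $N$, such that the image in~\eqref{rank} lies in the sum of the spaces $U_1(\sigma)\wedge\dots\wedge U_k(\sigma)$ over these systems and all $\sigma\in\Sigma_k$.
\end{lemma}

\begin{proof}
The hyperplanes $\sum_{a\in A}\lambda_a=1/2$, for $A\subseteq\{0,\dots,j\}$, cut the faces of $\Delta^j$ into relatively open convex cells. These subdivisions are compatible with the face inclusions. The heavy trees are constant on each cell $c$, so we may write $K_c$. If $c'$ is a face of $c$, then every tree that is heavy on $c'$ is heavy on $c$, and so $K_c\subseteq K_{c'}$.

For each $j\le k$ and each cell $c$ in the interior of $\Delta^j$, choose $g_c\in K_c$. For the image of $c$ under a face inclusion $\iota\colon\Delta^j\to\Delta^{j'}$, put
\[
g_{\iota c}(\sigma)=p_{\iota(0)}(\sigma)+g_c(\iota^*\sigma),
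\]
where $\iota^*\sigma$ is the corresponding face of $\sigma$. Local families pull back to local families, and the heavy trees on $\iota c$ are the images of those on $c$. So $g_{\iota c}\in K_{\iota c}$.

Subdivide the cells barycentrically. On a simplex of $X$ with edge tuple $\sigma$, send the barycenter of each cell $c$ to $g_c(\sigma)$ and extend affinely. These maps are compatible with faces up to the same translations as the original affine maps. So they glue to a map $X^{(k)}\to V/\Lambda$, and linear interpolation is a homotopy to the original map.

The class in $\bigwedge^kV$ of a cycle of affine simplices is the corresponding linear combination of their volume vectors, as one sees by integrating constant forms. The simplex given by a flag $c_0<\dots<c_k$ inside $\sigma$ has volume vector
\[
\frac1{k!}\,(g_{c_1}-g_{c_0})(\sigma)\wedge\dots\wedge(g_{c_k}-g_{c_0})(\sigma).
\]
Here $c_0=\{\lambda\}$ is a point, and all the $g_{c_i}$ lie in $K_\lambda$. Expand each factor by Lemma~\ref{median}. The number of flags and of terms depends only on $k$.
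\end{proof}

It remains to count. We write $\Ent$ for Shannon entropy and use Shearer's inequality~\cite{CGFS} in its fractional form. It states that if sets $I\subseteq[k]$ carry weights $x_I\ge0$ with $\sum_{I\ni i}x_I\ge1$ for all $i$, then $\Ent(U_1,\dots,U_k)\le\sum_Ix_I\Ent((U_i)_{i\in I})$. The same holds for conditional entropies.

\begin{proof}[Proof of Theorem~\ref{cup}]
It suffices to prove the bounds along an arbitrary sequence of complexes, with $N=e$ in (a) and $N=v$ in (b). By Lemma~\ref{deform} we may consider one balanced system at a time. Choose a random $\sigma\in\Sigma_k$ so that the tuple $U=(U_1(\sigma),\dots,U_k(\sigma))$ is uniform on its possible values. The system contributes dimension at most $2^{\Ent(U)}N^{o(1)}$.

Put $I_{ab}=\{i:ab\in\Gamma_i\}$ and $U^{ab}=(U_i(\sigma))_{i\in I_{ab}}$. By locality, $U^{ab}$ takes a small number of values once $\sigma_{ab}$ is fixed. In particular,
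\begin{equation}\label{local}
\Ent(U^{ab}\mid\sigma_{ab})=o(\log N).
\end{equation}
Let $a$ be an index of largest weight, so $\lambda_a\ge1/(k+1)$. The star joining $a$ to its non-neighbors in $\Gamma_i$ within the support of $\lambda$ is not heavy. So the neighbors of $a$ in $\Gamma_i$ have total weight at least $1/2$. Therefore the sets $I_{ab}$, $b\ne a$, with weights $2\lambda_b$, cover $[k]$ fractionally. The total weight is $2(1-\lambda_a)\le2k/(k+1)$.

For (a), Shearer's inequality and~\eqref{local} give
\[
\Ent(U)\le\sum_{b\ne a}2\lambda_b\Ent(U^{ab})\le\Bigl(\frac{2k}{k+1}+o(1)\Bigr)\log e,
\]
which is the first bound. Since $\sum_{b\ne a}2\lambda_b|I_{ab}|\ge k$, some $b$ has $|I_{ab}|\ge\lceil(k+1)/2\rceil$. The tuple $U^{ab}$ takes at most $e^{1+o(1)}$ values. Replacing the other factors of $U_1(\sigma)\wedge\dots\wedge U_k(\sigma)$ by $V$ gives the second bound.

For (b), the edge $\sigma_{ab}$ is determined by its endpoints $\sigma_a$ and $\sigma_b$. So $\Ent(U^{ab}\mid\sigma_a)\le(1+o(1))\log v$, and
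\[
\Ent(U)\le\Ent(\sigma_a)+\sum_{b\ne a}2\lambda_b\Ent(U^{ab}\mid\sigma_a)\le\Bigl(1+\frac{2k}{k+1}+o(1)\Bigr)\log v.
\]

Finally let $k=3$. If some pair lies in all three graphs $\Gamma_i$, then $\Ent(U)\le(2+o(1))\log v$. Suppose not. No single index is heavy, so the two largest weights are positive. The pair carrying them is missing from some $\Gamma_i$, so their sum is at most $1/2$. This forces $\lambda$ to be uniform. Every path with two edges is then heavy, so the complement of each $\Gamma_i$ is a matching. The three complements cover all six pairs, so they are the three perfect matchings.

By Shearer's inequality we may renumber so that $U'=(U_1(\sigma),U_2(\sigma))$ satisfies $\Ent(U')\ge\frac23\Ent(U)$. Let $ab$ and $cd$ be the two pairs missing from $\Gamma_3$. Then $U^{ab}=U^{cd}=U'$. By~\eqref{local}, the mutual information of $\sigma_{ab}$ and $\sigma_{cd}$ is at least $\Ent(U')-o(\log v)$. These two edges together determine $\sigma$, and hence $U$. Therefore
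\[
4\log v\ge\Ent(\sigma_{ab})+\Ent(\sigma_{cd})\ge\Ent(U)+\Ent(U')-o(\log v)\ge\tfrac53\Ent(U)-o(\log v).
\]
This gives $\Ent(U)\le(\frac{12}5+o(1))\log v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bounds are Proposition~\ref{edges} and Theorem~\ref{upper}. If $X$ is a $k$-model, then its classifying map to $\T^n$ is $k$-connected, and so is onto on $H_k$. Thus $b_1=n$ and $r_k(X)=\binom nk$.

The second bound in Theorem~\ref{cup}(a) gives the lower bound in (c). For $k=2$ it also gives $v_2(n)\ge n^{1-o(1)}$, since a simplicial complex has $e\le v^2$. The two bounds in Theorem~\ref{cup}(b) give the lower bound in (b) and $v_3(n)\ge n^{5/4-o(1)}$.
\end{proof}

\end{document}
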